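\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Degeneracy loci of alternating knots]%
{Degeneracy loci of fibered alternating knots contain at least two meridians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the degeneracy locus of a fibered hyperbolic alternating knot
in the 3-sphere consists of at least two meridians.
More generally, for fibered homogeneous knots,
we bound the number of meridians from below in terms of a diagram,
and we apply this bound to exceptional surgeries.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a hyperbolic fibered knot in the 3-sphere $S^3$,
with fiber surface $S$ and monodromy $\varphi$.
By Thurston's theory, $\varphi$ is freely isotopic to a pseudo-Anosov map.
The stable foliation of this map has some number $m \ge 1$ of singular leaves,
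called \textit{prongs}, issuing from $\partial S$.
In the exterior of $K$, these prongs sweep out surfaces
which meet the peripheral torus in a family of parallel closed curves.
This family is the \textit{degeneracy locus} of $K$, denoted by $d(K)$.
It was introduced by Gabai and Oertel in \cite{GO}.

The degeneracy locus controls Dehn surgeries on $K$.
Let $K(r)$ be the manifold obtained by surgery along a slope $r$,
and let $\Delta(d(K),r)$ be the minimal geometric intersection number
of $d(K)$ and $r$.
We will use the following known facts.

\begin{itemize}
\item[(D1)]
If $\Delta(d(K),r) \ge 2$, then the suspension flow induces
a pseudo-Anosov flow on $K(r)$, and $K(r)$ is irreducible \cite{Fr,GO}.
The core of the surgery is a closed orbit with $\Delta(d(K),r)$ prongs.
The other singular orbits are exactly those coming from
singular points in the interior of $S$.
\item[(D2)]
If $\Delta(d(K),r) \ge 3$, then $K(r)$ is hyperbolic.
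This rests on Geometrization; see \cite{N}, and also \cite{B,W}.
\item[(D3)]
A pseudo-Anosov flow on a closed Seifert fibered manifold is,
up to finite covers, orbit equivalent to a geodesic flow \cite{BF}.
In particular, it has no singular orbits.
\end{itemize}

If $d(K)$ consists of $m$ meridians, then $\Delta(d(K),p/q)=m|q|$.
So (D1) applies to every non-trivial surgery precisely when $m \ge 2$.
Gabai and Kazez showed in \cite{GK} that
the locus of a fibered hyperbolic two-bridge knot
consists of at least two meridians,
and they conjectured a corresponding picture for alternating knots.
Recently Ichihara \cite{I2} proved the part of their conjecture
which concerns the slope:
for a hyperbolic alternating knot, the curves of the locus are meridians.
He bounds intersection numbers with the checkerboard surfaces from above,
and this does not exclude a locus made of a single meridian.
Such loci do occur for non-alternating knots;
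Gabai's example is the knot $8_{20}$, see \cite{G2}.

Our main theorem settles the question of the number of meridians.

\begin{Theorem}\label{Thm1}
The degeneracy locus of a fibered hyperbolic alternating knot in $S^3$
consists of at least two meridians.
\end{Theorem}

It is a special case of an estimate for a larger class of knots.
The \textit{Seifert graph} of an oriented diagram has
a vertex for each Seifert circle and an edge for each crossing.
Following Cromwell \cite{C}, we call the diagram \textit{homogeneous}
if, in each block (i.e., maximal connected subgraph without a cut vertex)
of this graph, all the crossings have the same sign.
Alternating diagrams are homogeneous.
So are closures of \textit{homogeneous braids},
that is, braid words in which each generator appears
and always appears with the same sign.
The latter represent fibered links \cite{S}.
All diagrams below are reduced (i.e., have no nugatory crossings).

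Travel once along a knot diagram $D$,
and record the sign of each crossing every time it is passed.
We denote by $s(D)$ the number of sign changes in this cyclic sequence.
Equivalently, $s(D)$ is the number of edges of $D$
which join a positive crossing to a negative one.
It is even, and it is zero only if all the crossings have the same sign.

\begin{Theorem}\label{Thm2}
Let $K$ be a fibered hyperbolic knot in $S^3$ with
a homogeneous diagram $D$ having crossings of both signs.
Then $d(K)$ consists of $m$ meridians, where
\[
m \ \ge \ \frac{s(D)}{2} \ \ge \ 2 .
\]
\end{Theorem}

Recall that a surgery on a hyperbolic knot is \textit{exceptional}
if the resulting manifold is not hyperbolic.
Theorem~\ref{Thm2} has the following consequence.

\begin{Corollary}\label{Cor}
Let $K$ and $D$ be as in Theorem~\ref{Thm2}.
For example, $K$ may be any hyperbolic closure of a homogeneous braid
whose reduced diagram has crossings of both signs.
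\begin{enumerate}
\item Every non-trivial surgery on $K$ yields a manifold with a pseudo-Anosov flow.
\item If $s(D) \ne 4$, then $K$ has no non-trivial exceptional surgery.
\item If $K$ is not the figure-eight knot, then
no non-trivial surgery on $K$ yields a Seifert fibered manifold,
and any non-trivial exceptional surgery is toroidal, with integral slope.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $r=p/q$ with $q \ne 0$.
By Theorem~\ref{Thm2}, we have $\Delta(d(K),r)=m|q| \ge 2$,
so (1) follows from (D1).
If $K(r)$ is not hyperbolic, then (D2) gives $m=2$ and $|q|=1$.
Then $s(D)=4$, which proves (2).

Suppose that $K(r)$ is Seifert fibered.
By (D1) and (D3), the invariant foliations have
no singular points in the interior of $S$.
The Euler--Poincar\'e formula then gives $m=4g-2$,
where $g$ is the genus of $S$.
Since $m=2$, we have $g=1$,
and the only hyperbolic fibered knot of genus one is the figure-eight knot.
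For any other $K$, a non-hyperbolic $K(r)$ is thus
irreducible and not Seifert fibered.
It is toroidal by Geometrization.
\end{proof}

The approach comes from Ichihara's paper \cite{I1}.
For diagrams with many twists,
he uses Lackenby's estimate \cite{L} that the length of a slope $p/q$
is at least a constant times $|q|$ times the twist number.
For Montesinos knots, he uses instead
two meridional annuli in the complement of an essential lamination.
Here we combine the two devices.
We count the meridional annuli of the stable lamination,
that is, the curves of $d(K)$, directly from the diagram.
The inequality $\Delta(d(K),p/q) \ge |q| \, s(D)/2$
then takes the place of the length estimate.

For alternating knots, the statements on exceptional surgeries
in Corollary~\ref{Cor} are already contained in
the computer-aided classification by Ichihara and Masai \cite{IM}.
For non-alternating knots, the closest earlier results known to us
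concern fibered knots whose locus is meridional.
For these, Roberts \cite{R} constructed taut foliations
in all non-trivial surgeries, and
Ni \cite{N} showed that exceptional slopes satisfy $|q| \le 2$.
The cases which we do not cover are listed in Subsection~\ref{limits}.

\section{Proofs of Theorems~\ref{Thm1} and \ref{Thm2}}

Let $K$ be a fibered hyperbolic knot with a homogeneous diagram $D$.
Let $S$ be the surface given by Seifert's algorithm.
It is the union of one disk for each Seifert circle
and one half-twisted band for each crossing.
The \textit{cocore} of a band is the properly embedded arc
which cuts across the band.
We give a band and its cocore the sign of the corresponding crossing.
The cocores are pairwise disjoint,
and their endpoints appear on $\partial S=K$
in the order in which $K$ passes through the crossings.
Thus the signs of these endpoints change exactly $s(D)$ times around $\partial S$.

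We begin by describing the monodromy.
Let $T_\gamma$ denote the right-handed Dehn twist along a curve $\gamma$.
Monodromies are taken to fix the boundary pointwise,
and that of the positive Hopf band is taken to be right-handed.

\begin{Lemma}\label{lem1}
The surface $S$ is a fiber surface of $K$.
If $x$ is a cocore with sign $\varepsilon=\pm 1$,
then the monodromy can be written as
\[
\varphi=\psi_1 \circ T_\gamma^{\,\varepsilon} \circ \psi_2 ,
\]
where $\gamma$ is a simple closed curve meeting $x$ transversely in one point,
and $\psi_1$ and $\psi_2$ fix $x \cup \partial S$ pointwise.
\end{Lemma}

The proof uses three known results.
First, by Cromwell \cite{C}, the surface $S$ has minimal genus,
and it is an iterated Murasugi sum of the surfaces $S_b$
formed by the disks and the bands of the blocks $b$ of the Seifert graph.
Second, by Stallings \cite{S} and Gabai \cite{G1},
a Murasugi sum is a fiber surface if and only if its summands are.
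In that case its monodromy is a composition of the monodromies of the summands,
each extended by the identity.
Third, if all the crossings of a connected diagram have the same sign,
then Seifert's algorithm gives a fiber surface if and only if
the Seifert graph becomes a tree after parallel edges are identified.
This is a special case of the main theorem of \cite{Fu}.

\begin{proof}[Proof of Lemma~\ref{lem1}]
A minimal genus Seifert surface of a fibered knot is a fiber surface.
So $S$ is a fiber surface, and so is each $S_b$.
A block has no cut vertex.
By the third result above, each block $b$ therefore has exactly two vertices.
They are joined by $n_b$ edges of the same sign,
and $n_b \ge 2$ since $D$ is reduced.
Hence $S_b$ is the standard fiber surface of a $(2,\pm n_b)$-torus link.

Number the bands of $S_b$ by $1,\dots,n_b$ in their cyclic order,
starting from any one of them.
Let $\gamma_i$ be the simple closed curve in $S_b$ which runs once through
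the $i$-th and the $(i+1)$-st bands, for $1 \le i<n_b$.
Then $S_b$ is a plumbing of Hopf bands
with core curves $\gamma_1,\dots,\gamma_{n_b-1}$,
all having the sign of $b$.
So the monodromy of $S_b$ is a product of Dehn twists of that sign,
one along each $\gamma_i$.

Consequently $\varphi$ is a product, in some order,
of one Dehn twist along each of these curves, for all the blocks.
In the block containing $x$, start the numbering at the band of $x$.
Then $\gamma_1$ meets $x$ once, and the other curves of this block miss $x$.
The curves of the other blocks also miss $x$,
since they do not enter its band.
Put $\gamma=\gamma_1$, and let $\psi_1$ and $\psi_2$ be the products of
the twists on the two sides of $T_\gamma^{\,\varepsilon}$.
\end{proof}

Next we pass to the universal cover $\widetilde S$ of $S$.
Give $S$ a hyperbolic metric with geodesic boundary.
The boundary lines of $\widetilde S$, together with its points at infinity,
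form a circle.
Fix a boundary line $\ell$.
Removing $\ell$ and its two endpoints from the circle
leaves an open interval $I$.
We order $I$ from left to right, as seen from $\ell$.
The other boundary lines are disjoint subintervals of $I$,
and they inherit this order.
Let $\tau$ be a generator of the group of deck transformations preserving $\ell$.

A homeomorphism $\psi$ of $S$ fixing $\partial S$ pointwise
has a unique lift $\widetilde\psi$ fixing $\ell$ pointwise.
This lift induces an increasing homeomorphism of $I$ which commutes with $\tau$.

\begin{Lemma}\label{lem2}
Let $\tilde x$ be a lift of a cocore $x$ with one endpoint on $\ell$,
and let $\ell'$ be the boundary line containing its other endpoint.
Then $\ell' \ne \ell$.
The line $\widetilde\varphi(\ell')$ lies strictly to the right of $\ell'$
if $x$ is positive, and strictly to the left of $\ell'$ if $x$ is negative.
\end{Lemma}

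In the language of Honda, Kazez and Mati\'c \cite{HKM},
positive cocores veer to the right at both ends,
and negative ones veer to the left.
That Hopf bands give such arcs is well known; see \cite{HKM,KR}.
Veering arcs in Murasugi sums were used for homogeneous braids by
Feller, Lewark and Orbegozo Rodriguez \cite{FLO}, for a different purpose.

\begin{proof}[Proof of Lemma~\ref{lem2}]
Write $\varphi=\psi_1 \circ T_\gamma^{\,\varepsilon} \circ \psi_2$
as in Lemma~\ref{lem1}.
Since $\gamma$ meets $x$ exactly once,
the arc $x$ is non-separating, and so $\ell' \ne \ell$.
For the same reason, $\gamma$ is non-zero in $H_1(S)$.

The lifts $\widetilde\psi_1$ and $\widetilde\psi_2$ fix $\tilde x$,
so they preserve $\ell'$.
They also preserve the order of $I$.
Hence $\widetilde\varphi(\ell')$ lies on the same side of $\ell'$ as
$\widetilde T_\gamma^{\,\varepsilon}(\ell')$ does,
and it suffices to consider the single twist.

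After an isotopy fixing its endpoints,
the arc $T_\gamma^{\,\varepsilon}(x)$ meets $x$ only at the endpoints.
At each endpoint it leaves to the right of $x$ if $\varepsilon=1$,
and to the left if $\varepsilon=-1$.
Its lift starting at $\tilde x \cap \ell$ ends on the line $g\ell'$,
where the deck transformation $g$ is conjugate to $\gamma^{\pm 1}$.
The stabilizer of $\ell'$ is generated by a conjugate of $\partial S$,
which is zero in $H_1(S)$ because $\partial S$ is connected.
Therefore $g\ell' \ne \ell'$.

This lift does not cross $\tilde x$,
and $\tilde x$ separates $\widetilde S$.
So $g\ell'$ lies on the side of $\tilde x$ to which the lift leaves.
This proves the lemma.
\end{proof}

We now recall how $d(K)$ is read from the action on $I$.
This is Nielsen's description of the boundary dynamics of a pseudo-Anosov map.
See \cite{HT} and \cite[Chapter 5]{CB},
and see \cite{HKM,KR} for surfaces with boundary.
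Let $m$ be the number of prongs at $\partial S$.

\begin{itemize}
\item[(N1)]
Up to sign, the translation number of $\widetilde\varphi$ on $I$,
measured in units of $\tau$, is the fractional Dehn twist coefficient of $\varphi$.
It is zero if and only if $d(K)$ consists of meridians.
In that case there are exactly $m$ meridians, one for each prong.
\item[(N2)]
Suppose that this translation number is zero.
Then the points at infinity in $I$ fixed by $\widetilde\varphi$ are
exactly the endpoints of the stable and the unstable prongs issuing from $\ell$.
In particular, there are $2m$ of them modulo $\tau$.
\end{itemize}

\begin{Lemma}\label{lem3}
If $s(D)>0$, then $d(K)$ consists of $m$ meridians, with $2m \ge s(D)$.
\end{Lemma}

\begin{proof}
Let $c$ be the number of crossings of $D$.
List the lifts of cocores having an endpoint on $\ell$
as $\tilde x_j$, $j \in \mathbb{Z}$, from left to right along $\ell$.
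After replacing $\tau$ by its inverse if necessary,
we have $\tau(\tilde x_j)=\tilde x_{j+2c}$.
Let $p_j \in I$ be the other endpoint of $\tilde x_j$,
and let $\ell_j$ be the boundary line containing $p_j$.
The arcs $\tilde x_j$ are pairwise disjoint, so $p_j<p_{j+1}$ for all $j$.
By Lemma~\ref{lem2}, no $\ell_j$ is preserved by $\widetilde\varphi$, and
\[
\widetilde\varphi(p_j)>p_j \ \text{ if $\tilde x_j$ is positive},
\qquad
\widetilde\varphi(p_j)<p_j \ \text{ if $\tilde x_j$ is negative}.
\]

Suppose that $\tilde x_j$ and $\tilde x_{j+1}$ have opposite signs.
By the intermediate value theorem,
$\widetilde\varphi$ fixes a point of the open interval $(p_j,p_{j+1})$.
We may take this point to be at infinity.
Indeed, if it lies on a boundary line, then that line is preserved.
The line is then different from $\ell_j$ and $\ell_{j+1}$,
so its endpoints are fixed points at infinity in $(p_j,p_{j+1})$.

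Among $j=0,\dots,2c-1$, there are exactly $s(D)$ indices at which the sign changes.
The corresponding intervals are disjoint,
and they lie in a single fundamental domain $[p_0,p_{2c})$ for $\tau$.
Hence $\widetilde\varphi$ has at least $s(D)$ fixed points at infinity modulo $\tau$.

In particular, $\widetilde\varphi$ has a fixed point in $I$,
so its translation number is zero.
By (N1), the locus $d(K)$ consists of $m$ meridians.
By (N2), we have $2m \ge s(D)$.
\end{proof}

It remains to examine the diagrams for which $s(D)$ is small.

\begin{Lemma}\label{lem4}
We have $s(D) \ne 2$.
If $D$ is alternating, then also $s(D) \ne 0$.
\end{Lemma}

\begin{proof}
Regard $D$ as a connected $4$-regular plane graph.
Every edge cut of this graph has an even number of edges.

Suppose that $s(D)=2$.
Then the positive crossings are joined to the negative ones by exactly two edges.
Since there is no cut with just one edge,
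each of these two sets of crossings spans a connected subgraph.
So there is a simple closed curve which meets $D$ in two points
and separates the positive crossings from the negative ones.
It exhibits $K$ as a connected sum $K_+ \,\#\, K_-$.

The Seifert graph of the diagram of $K_+$ is a non-empty union of blocks
of the Seifert graph of $D$.
Each block has at least two edges, by the proof of Lemma~\ref{lem1}.
Thus Seifert's algorithm gives a surface of positive genus for $K_+$.
This surface has minimal genus by \cite{C}, so $K_+$ is non-trivial.
The same holds for $K_-$.
This is impossible, since a hyperbolic knot is prime.

Next suppose that $D$ is alternating and $s(D)=0$.
After taking the mirror image, we may assume that all the crossings are positive.
Each edge of $D$ lies on an oriented Seifert circle.
At a positive crossing, the crossing lies to the left of the Seifert circle
containing the incoming under-strand and the outgoing over-strand.
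It lies to the right of the other Seifert circle.
Since $D$ is alternating, each edge runs either from an over-pass to an under-pass,
or from an under-pass to an over-pass.
In the first case, the crossings at both of its ends lie to its left.
In the second case, both lie to its right.
Hence all the crossings on a given Seifert circle lie on the same side of it.

By planarity, the crossings of two different blocks then cannot interleave
along a Seifert circle.
So $K$ is the connected sum of the boundaries of the surfaces $S_b$.
These are $(2,n_b)$-torus knots, so $K$ is a torus knot or a composite knot.
Again this contradicts the hyperbolicity of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Since $D$ has crossings of both signs, $s(D)$ is a positive even number.
By Lemma~\ref{lem4}, it is at least $4$.
By Lemma~\ref{lem3}, the locus $d(K)$ consists of $m$ meridians,
with $m \ge s(D)/2 \ge 2$.
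\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Let $D$ be a reduced alternating diagram of $K$.
It is homogeneous, and it has crossings of both signs by Lemma~\ref{lem4}.
So Theorem~\ref{Thm2} applies.
\end{proof}

\section{Remarks}

In this section, we discuss the sharpness and the scope of the results.

\subsection{}

For a closed homogeneous braid, $s(D)$ is easily read from the braid word.
For each $i$ such that $\sigma_i$ and $\sigma_{i+1}$ appear with opposite signs,
delete all the other generators from the cyclic word,
and count the places where the index changes.
Then $s(D)$ is the sum of these counts.

The estimate in Theorem~\ref{Thm2} is sharp in every genus.
Consider the closure of
\[
(\sigma_1\sigma_2^{-1}\sigma_3\cdots\sigma_{2g}^{-1})^2 , \qquad g \ge 1 .
\]
This is a prime alternating diagram of a fibered knot of genus $g$,
and the knot is hyperbolic by Menasco's theorem \cite{M}.
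Each of the $2g-1$ pairs of adjacent generators contributes $4$ to $s(D)$,
so Theorem~\ref{Thm2} gives $m \ge 4g-2$.
The Euler--Poincar\'e formula gives $m \le 4g-2$ for any fibered knot of genus $g$.
Hence equality holds.

We do not claim that $m=s(D)/2$ in general.

\subsection{}\label{limits}

Three cases lie outside our results.

First, we assume throughout that the knot is fibered.
Without this assumption, Corollary~\ref{Cor}~(3) fails.
For example, the twist knot $6_1$ has an alternating diagram
with crossings of both signs, and it has Seifert fibered surgeries \cite{BW}.

Second, we say nothing when all the crossings have the same sign.
The conclusions fail there too:
the $(-2,3,7)$-pretzel knot is the closure of a positive braid,
and it has lens space surgeries.

Third, we do not classify the toroidal surgeries in the case $s(D)=4$.
They do occur, already for fibered two-bridge knots \cite{BW}.
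In this case the positive crossings and the negative crossings
are joined by only four edges of the diagram.

\begin{thebibliography}{99}

\bibitem{BF}
T. Barbot and S. R. Fenley,
\textit{Pseudo-Anosov flows in toroidal manifolds},
Geom. Topol. \textbf{17} (2013), 1877--1954.

\bibitem{B}
M. Brittenham,
\textit{Exceptional Seifert-fibered spaces and Dehn surgery on 2-bridge knots},
Topology \textbf{37} (1998), 665--672.

\bibitem{BW}
M. Brittenham and Y.-Q. Wu,
\textit{The classification of exceptional Dehn surgeries on 2-bridge knots},
Comm. Anal. Geom. \textbf{9} (2001), 97--113.

\bibitem{CB}
A. J. Casson and S. A. Bleiler,
\textit{Automorphisms of surfaces after Nielsen and Thurston},
London Math. Soc. Student Texts 9, Cambridge University Press, 1988.

\bibitem{C}
P. R. Cromwell,
\textit{Homogeneous links},
J. London Math. Soc. (2) \textbf{39} (1989), 535--552.

\bibitem{FLO}
P. Feller, L. Lewark and M. Orbegozo Rodriguez,
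\textit{Homogeneous braids are visually prime},
preprint, 2024.

\bibitem{Fr}
D. Fried,
\textit{Transitive Anosov flows and pseudo-Anosov maps},
Topology \textbf{22} (1983), 299--303.

\bibitem{Fu}
D. Futer,
\textit{Fiber detection for state surfaces},
Algebr. Geom. Topol. \textbf{13} (2013), 2799--2807.

\bibitem{G1}
D. Gabai,
\textit{The Murasugi sum is a natural geometric operation},
Contemp. Math. \textbf{20} (1983), 131--143;
Part II, Contemp. Math. \textbf{44} (1985), 93--100.

\bibitem{G2}
D. Gabai,
\textit{Problems in foliations and laminations},
Geometric topology (Athens, GA, 1993),
AMS/IP Stud. Adv. Math. 2.2, Amer. Math. Soc., 1997, 1--33.

\bibitem{GK}
D. Gabai and W. H. Kazez,
\textit{Pseudo-Anosov maps and surgery on fibred 2-bridge knots},
Topology Appl. \textbf{37} (1990), 93--100.

\bibitem{GO}
D. Gabai and U. Oertel,
\textit{Essential laminations in 3-manifolds},
Ann. of Math. (2) \textbf{130} (1989), 41--73.

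\bibitem{HT}
M. Handel and W. P. Thurston,
\textit{New proofs of some results of Nielsen},
Adv. Math. \textbf{56} (1985), 173--191.

\bibitem{HKM}
K. Honda, W. H. Kazez and G. Mati\'c,
\textit{Right-veering diffeomorphisms of compact surfaces with boundary},
Invent. Math. \textbf{169} (2007), 427--449.

\bibitem{I1}
K. Ichihara,
\textit{All exceptional surgeries on alternating knots are integral surgeries},
Algebr. Geom. Topol. \textbf{8} (2008), 2161--2173.

\bibitem{I2}
K. Ichihara,
\textit{Degeneracy slopes, boundary slopes and exceptional surgery slopes},
preprint.

\bibitem{IM}
K. Ichihara and H. Masai,
\textit{Exceptional surgeries on alternating knots},
Comm. Anal. Geom. \textbf{24} (2016), 337--377.

\bibitem{KR}
W. H. Kazez and R. Roberts,
\textit{Fractional Dehn twists in knot theory and contact topology},
Algebr. Geom. Topol. \textbf{13} (2013), 3603--3637.

\bibitem{L}
M. Lackenby,
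\textit{Word hyperbolic Dehn surgery},
Invent. Math. \textbf{140} (2000), 243--282.

\bibitem{M}
W. Menasco,
\textit{Closed incompressible surfaces in alternating knot and link complements},
Topology \textbf{23} (1984), 37--44.

\bibitem{N}
Y. Ni,
\textit{Exceptional surgeries on hyperbolic fibered knots},
preprint, 2020.

\bibitem{R}
R. Roberts,
\textit{Taut foliations in punctured surface bundles, II},
Proc. London Math. Soc. (3) \textbf{83} (2001), 443--471.

\bibitem{S}
J. R. Stallings,
\textit{Constructions of fibred knots and links},
Proc. Sympos. Pure Math. 32, Part 2, Amer. Math. Soc., 1978, 55--60.

\bibitem{W}
Y.-Q. Wu,
\textit{Dehn surgery on arborescent knots and links --- a survey},
Chaos Solitons Fractals \textbf{9} (1998), 671--679.

\end{thebibliography}

\end{document}
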